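# Time-fractional wave equations with coefficients measurable in time: the sharp threshold for the $L_q(L_p)$-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** For each $\alpha\in(1,2)$ there is a number $\kappa_\alpha\in(1,\infty)$ with the following properties. The weighted $L_q(L_p)$-theory for $\partial_t^\alpha u=a^{ij}D_{ij}u+f$ holds for coefficients that are merely measurable in $t$ and have small mean oscillation in $x$, provided their ellipticity ratio is less than $\kappa_\alpha$. At every ratio $\kappa\ge\kappa_\alpha$ there is a coefficient for which solvability fails for all $p,q$. The threshold is independent of the dimension and the exponents. We give explicit lower bounds for it and determine its asymptotics as $\alpha\to1$ and $\alpha\to2$.

## 1. Introduction and results

Consider, with zero initial data, the Caputo equation
$$\partial_t^\alpha u=a^{ij}(t,x)D_{ij}u+b^i(t,x)D_iu+c(t,x)u+f(t,x,u)\quad\text{in }(0,T)\times\mathbb R^d.\tag{1.1}$$

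### Previous results

Kim, Kim and Lim [KKL] proved unique solvability in $L_q(L_p)$ for $0<\alpha<2$. Their leading coefficients are uniformly continuous on each of finitely many time slabs, and have a limit at spatial infinity if $p\ne q$.

For $\alpha<1$, Dong and Kim [DK19, DK21, DK23] removed all regularity in time. They need only small mean oscillation in $x$, or a partial version of it, and they allow Muckenhoupt weights. The recent papers [DR, CR] on time-measurable coefficients also concern $\alpha<1$.

For $1<\alpha<2$, weighted estimates are due to Han, Kim and Park [HKP] for constant coefficients and to Park [P] for uniformly continuous ones. The strongest result I know is that of Dong and Liu [DL], who assume small mean oscillation **jointly in $(t,x)$**. This admits arbitrary measurable time dependence only with a small amplitude depending on $d,p,q$ and the weights. As they point out, the method for $\alpha<1$ fails because $\int_0^t(\partial_s^\alpha u)|u|^{p-2}u\,ds$ has no sign.

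We determine exactly for which ellipticity ratios time regularity can be dropped when $1<\alpha<2$.

### Setting

Throughout, $1<\alpha<2$ and $\beta=\alpha-1$. Let $p,q\in(1,\infty)$, and let $w_1\in A_q(\mathbb R)$ and $w_2\in A_p(\mathbb R^d)$ have characteristics at most $K_0$. Put $X=L_p(\mathbb R^d,w_2)$ and $X^2=W^2_p(\mathbb R^d,w_2)$. For $J=(S,S')$ put
$$\mathbb L(J)=L_q(J,w_1;X),\qquad I_S^\alpha h(t)=\frac1{\Gamma(\alpha)}\int_S^t(t-s)^{\beta}h(s)\,ds.$$
For bounded $J$, let $\mathbb H(J)$ consist of the $u\in L_q(J,w_1;X^2)$ of the form $u=I_S^\alpha h$ with $h\in\mathbb L(J)$. We write $\partial_t^\alpha u=h$ and
$$\|u\|_{\mathbb H(J)}=\|u\|_{L_q(J,w_1;X^2)}+\|\partial_t^\alpha u\|_{\mathbb L(J)}.$$
Cutting off in $x$ and mollifying, one-sidedly in $t$, shows that restrictions of functions in $C_c^\infty((S,\infty)\times\mathbb R^d)$ are dense. Thus $\mathbb H(0,T)$ is the solution space of [KKL, DL]. The weighted maximal theorem gives
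$$\|u\|_{\mathbb L(J)}\le C|J|^\alpha\|\partial_t^\alpha u\|_{\mathbb L(J)}.\tag{1.2}$$

The coefficients are real and measurable, and $a$ is symmetric. For some $\delta\in(0,1]$ we assume $\delta\,\mathrm{Id}\le a\le\delta^{-1}\mathrm{Id}$ and $|b|,|c|\le\delta^{-1}$. As in [KKL], $f$ is measurable in $t$ with values in $X$, $f_0:=f(\cdot,\cdot,0)\in\mathbb L(0,T)$, and for each $\varepsilon>0$ there is $K_\varepsilon$ such that
$$\|f(t,\cdot,u)-f(t,\cdot,v)\|_X\le\varepsilon\|u-v\|_{X^2}+K_\varepsilon\|u-v\|_X.\tag{1.3}$$

**The threshold.** For bounded measurable $m=m(t)$, let $G_mg$ be the solution of $\partial_t^\alpha y+my=g$ with zero initial data. Define
$$\Theta(\kappa)=\sup\big\{\|G_m\|_{L_\infty(0,L)\to L_\infty(0,L)}:\ L<\infty,\ 1\le m\le\kappa\big\},\qquad \kappa_\alpha=\sup\{\kappa\ge1:\Theta(\kappa)<\infty\}.$$

**The coefficients.** Let $\mathcal P_\kappa$ be the set of measurable symmetric matrix functions $\bar a$ on $\mathbb R$ satisfying
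$$\delta\,\mathrm{Id}\le\bar a(t)\le\delta^{-1}\mathrm{Id},\qquad \bar a(t)\le\kappa\,\bar a(s)\qquad\text{for all }t,s.$$
Write $Q_r(t_0,x_0)=(t_0-r^{2/\alpha},t_0)\times B_r(x_0)$, and let $(g)_Q$ denote the average over $Q$.

**Condition $(A_{\kappa,\gamma})$.** There are $R_0>0$ and $0=T_0<\dots<T_\ell=T$ with the following property. For each cylinder $Q$ of radius at most $R_0$ contained in a slab $(T_{i-1},T_i)\times\mathbb R^d$, there is $\bar a_Q\in\mathcal P_\kappa$ with $(|a-\bar a_Q|)_Q\le\gamma$.

### New results

**Theorem 1.** *Let $1\le\kappa<\kappa_\alpha$. There is $\gamma=\gamma(d,\alpha,\delta,\kappa,p,q,K_0)>0$ such that, under $(A_{\kappa,\gamma})$, equation (1.1) has a unique solution $u\in\mathbb H(0,T)$, and*
$$\|u\|_{\mathbb H(0,T)}\le C\|f_0\|_{\mathbb L(0,T)}.$$
*The constant $C$ depends only on the same parameters, $R_0$, the partition, and $(K_\varepsilon)_{\varepsilon>0}$.*

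The case $\kappa=1$ contains the main theorem of [KKL] for $1<\alpha<2$ and the whole-space nondivergence theorem of [DL]. The main new case is
$$\lambda\,\mathrm{Id}\le a\le\Lambda\,\mathrm{Id},\qquad \Lambda/\lambda<\kappa_\alpha,$$
with $a$ **merely measurable in $t$** and of small mean oscillation in $x$. Here one takes $\bar a_Q(t)$ to be the spatial average of $a(t,\cdot)$.

**Theorem 2.** *Let $\kappa\ge\kappa_\alpha$ and $w_1=w_2=1$. There is a function $a:(0,T)\to\{1,\kappa\}$, with finitely many jumps in each $(0,T')$, $T'<T$, with the following property. For all $d\ge1$ and $p,q\in(1,\infty)$, there is $f\in\mathbb L(0,T)$ for which $\partial_t^\alpha u=a(t)\Delta u+f$ has no solution in $\mathbb H(0,T)$.*

**Theorem 3.** *For every $\alpha\in(1,2)$,*
$$\max\Big\{\cot^2\frac{\pi(\alpha-1)}4,\ \frac{2^{1/(\alpha-1)}}{2e}-2\Big\}\le\kappa_\alpha<\infty.$$
*Moreover,*
$$\lim_{\alpha\downarrow1}\kappa_\alpha^{\,\alpha-1}=2,\qquad \lim_{\alpha\uparrow2}\frac{\kappa_\alpha-1}{2-\alpha}=\frac{\pi^2}2.$$

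For example, $\kappa_{3/2}\ge3+2\sqrt2$, $\kappa_{1.1}>161$ and $\kappa_{1.05}>10^5$. On the other hand, the unrestricted Dong–Kim theorem fails for every $\alpha\in(1,2)$. I do not have a closed formula for $\kappa_\alpha$.

**Sources of the methods.** Lemma 4 is an off-diagonal decay argument in the spirit of Jaffard [J]. Domination by maximal functions is used for $\alpha=1$ in [GV]. Section 4 uses Krylov's sharp function method [K], with strong maximal functions as in [DK21, DL], and the time stepping of [KKL]. Concatenating resonant blocks goes back to Colombini, De Giorgi and Spagnolo [CDS]. The $L_2$ estimate in §6.1 is the circle criterion of control theory [NT].

## 2. The scalar equation

The Volterra series for $y=I_S^\alpha(g-my)$ shows that $G_m$ has a continuous kernel $G_m(t,s)$. It vanishes for $t\le s$ and depends only on $m|_{[s,t]}$. Uniqueness gives
$$G_m-G_n=-G_n(m-n)G_m=-G_m(m-n)G_n.\tag{2.1}$$
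If $m(t)=\lambda n(\lambda^{1/\alpha}t)$, then
$$G_m(t,s)=\lambda^{1/\alpha-1}G_n(\lambda^{1/\alpha}t,\lambda^{1/\alpha}s).\tag{2.2}$$
In particular, $\lambda\|G_m\|=\|G_n\|$ in each $L_r$, on corresponding intervals.

For a constant $\lambda>0$ we have $G_\lambda(t,s)=k_\lambda(t-s)$, where $k_\lambda$ vanishes on $(-\infty,0]$ and has Laplace transform $(z^\alpha+\lambda)^{-1}$. Put
$$k=k_1,\qquad \zeta=e^{i\pi/\alpha},\qquad \mu=-\operatorname{Re}\zeta>0.$$
For $t>0$, $k(t)=t^\beta E_{\alpha,\alpha}(-t^\alpha)$ in Mittag-Leffler notation. Laplace inversion gives the classical formula (see [GM])
$$k(t)=-\frac2\alpha\operatorname{Re}(\zeta e^{\zeta t})-\psi(t),\qquad \psi(t)=\frac{|\sin\pi\alpha|}{\pi}\int_0^\infty\frac{e^{-rt}r^\alpha\,dr}{r^{2\alpha}+2r^\alpha\cos\pi\alpha+1}.\tag{2.3}$$
Since $\int k=1$, we get $\|\psi\|_1=2/\alpha-1$. Since $r^2e^{-rt}\le t^{-2}$, we get $|\psi'(t)|\le t^{-2}\|\psi\|_1$. Hence
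$$\|\psi\|_1=\frac{2-\alpha}\alpha,\qquad \|k\|_1\le\frac3\mu,\qquad |k'(t)|\le\frac3{\mu^2t^2}.\tag{2.4}$$

Set $\sigma=1+\beta/2$ and $\phi(t)=(1+|t|)^{-\sigma}$. Then $\phi\in L_1$ and $\phi*\phi\le C\phi$. The formulas for $k$ also give
$$|k(t)|\le C(1+|t|)^{-1-\alpha},\qquad |k(t)-k(t')|\le C|t-t'|^\beta\phi(t)\quad(|t-t'|\le1).\tag{2.5}$$

**Lemma 4.** *Let $1\le m\le\kappa$ on a bounded interval $J$. If $\|G_m\|_{L_r(J)\to L_r(J)}\le A$ for some $r\in[1,\infty]$, then*
$$|G_m(t,s)|\le C(\alpha,\kappa,A)\,\phi(t-s)\qquad(t,s\in J).$$

*Proof.* Let $Bv=G_1((m-1)v)$. By (2.1), $(1+B)^{-1}=1-G_m(m-1)$, which has norm at most $1+\kappa A$ on $L_r(J)$. By (2.5), the function $k^\sharp=|k|/\phi$ has norm at most some $D=D(\alpha)$ in both $L_1$ and $L_\infty$.

Fix $s$ and let $y=G_m(\cdot,s)$, so that $y+By=k(\cdot-s)$. For $\eta\in(0,1]$ put $\omega(t)=(1+\eta|t-s|)^\sigma$ and $v=\omega y$. For $t\ge t'\ge s$, convexity gives
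$$0\le\frac{\omega(t)}{\omega(t')}-1\le(1+\eta(t-t'))^\sigma-1\le\eta(1+t-t')^\sigma.$$
Multiplying the equation for $y$ by $\omega$, we obtain
$$|v+Bv|\le k^\sharp(\cdot-s)+\eta\kappa\,k^\sharp*|v|.$$
Choose $\eta$ with $(1+\kappa A)\eta\kappa D\le1/2$. Young's inequality then gives $\|v\|_{L_r(J)}\le2(1+\kappa A)D$. The last display and Hölder's inequality give $|v|\le D+2\kappa D\|v\|_{L_r(J)}$. Finally, $\omega(t)\ge\eta^\sigma/\phi(t-s)$. ∎

**Lemma 5.** *We have $\Theta(\kappa)<\infty$ if and only if $\kappa<\kappa_\alpha$. In that case, if $0<\lambda\le m\le\kappa\lambda$ on any interval, then on that interval*
$$\lambda|G_m(t,s)|\le C(\alpha,\kappa)\,\lambda^{1/\alpha}\phi\big(\lambda^{1/\alpha}(t-s)\big).\tag{2.6}$$

*Proof.* The function $\Theta$ is nondecreasing and $\Theta(1)<\infty$. Suppose $\Theta(\kappa)<\infty$, $\kappa'>\kappa$ and $1\le m\le\kappa'$. Applying (2.1) with $n=\min(m,\kappa)$ gives, in $L_\infty(0,L)$,
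$$\|G_m\|\le\Theta(\kappa)\big(1+(\kappa'-\kappa)\|G_m\|\big).$$
So $\Theta(\kappa')<\infty$ for $\kappa'$ slightly larger than $\kappa$, which proves the first assertion. Estimate (2.6) follows from Lemma 4 and (2.2). ∎

## 3. Coefficients depending only on time

Fix $\kappa<\kappa_\alpha$ and $\bar a\in\mathcal P_\kappa$. All constants in this section are uniform in $\bar a$. Put $m_\xi(t)=\bar a(t)\xi\cdot\xi$. For $\xi\ne0$, (2.6) applies with $\lambda=\inf m_\xi\asymp|\xi|^2$. By Young's inequality and Plancherel's theorem,
$$\widehat{\mathcal Th}(t,\xi)=-\xi\otimes\xi\int_{-\infty}^tG_{m_\xi}(t,s)\hat h(s,\xi)\,ds$$
defines a bounded operator on $L_2(\mathbb R^{1+d})$. For $u\in C_c^\infty((S,\infty)\times\mathbb R^d)$, the Fourier transform in $x$ gives
$$D^2u=\mathcal T\big[1_{t<S'}(\partial_t^\alpha u-\bar a^{ij}D_{ij}u)\big]\qquad\text{for }t<S'.\tag{3.1}$$
By (2.2), the family of these operators is invariant under translations and under the dilations $(t,x)\mapsto(r^{2/\alpha}t,rx)$.

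Let $\Delta_j$, $j\in\mathbb Z$, be Littlewood–Paley projections in $x$. Their symbols are $\varphi(2^{-j}\xi)$, with $\varphi$ smooth and supported in $1/2\le|\xi|\le2$. Let $\mathcal K_j(t,s,x-y)$ be the kernel of $\mathcal T_j=\Delta_j\mathcal T$. Put
$$\tau_j=2^{-2j/\alpha},\qquad \Phi_j(t,x)=\tau_j^{-1}\phi(t/\tau_j)\,2^{jd}(1+2^j|x|)^{-d-1}.$$

**Lemma 6.** *We have $|\mathcal K_j(t,s,x)|\le C\Phi_j(t-s,x)$. If $j\le0$ and $|t-t'|,|x-x'|\le1$, then*
$$|\mathcal K_j(t,s,x)-\mathcal K_j(t',s,x')|\le C2^{j\beta}\Phi_j(t'-s,x').\tag{3.2}$$
*Moreover, $\mathcal T$ is bounded on $L_\nu(\mathbb R^{1+d})$ for $1<\nu<\infty$.*

*Proof.* Let $1/2\le|\xi|\le2$ and $G=G_{m_\xi}$. From (2.6), (2.5) and $G=G_1-G_1(m_\xi-1)G$ we get
$$|G(t,s)|\le C\phi(t-s),\qquad |G(t,s)-G(t',s)|\le C|t-t'|^\beta\phi(t'-s)\quad(|t-t'|\le1).$$
By (2.1), $\partial_{\xi_i}G=-G(\partial_{\xi_i}m_\xi)G$. Thus every $\xi$-derivative of $G$ is a finite sum of compositions $Gc_1G\cdots c_nG$ with bounded functions $c_i(t)$. Since $\phi*\phi\le C\phi$, each derivative satisfies the same two estimates.

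Integrate by parts $d+1$ times in
$$\mathcal K_0(t,s,x)=-(2\pi)^{-d}\int e^{ix\cdot\xi}\,\xi\otimes\xi\,\varphi(\xi)G_{m_\xi}(t,s)\,d\xi.$$
This gives $|\mathcal K_0|+|D_x\mathcal K_0|\le C\Phi_0(t-s,x)$. It also bounds the left side of (3.2), for $j=0$, by
$$C(|t-t'|^\beta+|x-x'|)\Phi_0(t'-s,x').$$
Scaling gives both kernel estimates, because $\tau_j^{-\beta}+2^j\le2\cdot2^{j\beta}$ for $j\le0$.

Let $M_t$ and $M_x$ be the Hardy–Littlewood maximal operators in $t$ and $x$. The first kernel estimate implies
$$|\Delta_j\mathcal Th|\le CM_tM_x\big((\Delta_{j-1}+\Delta_j+\Delta_{j+1})h\big).$$
The $L_\nu$ bound follows from the Littlewood–Paley theorem and the $\ell^2$-valued Fefferman–Stein maximal inequality, applied once in $t$ and once in $x$. ∎

Write $\operatorname{osc}_Qg=(|g-(g)_Q|)_Q$ and
$$W(s,y)=1_{s<0}\,(1+|s|)^{-1-\beta/4}(1+|y|)^{-d-\beta/4}.$$
For $Q=Q_r(t_0,x_0)$, let $\omega_Q$ be the probability measure with density proportional to $W\big((s-t_0)/r^{2/\alpha},(y-x_0)/r\big)$. Let $\mathcal M$ be the maximal operator over all products of an interval and a ball containing the given point. Decomposing dyadically in $s$ and $y$ separately gives
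$$\int|h|\,d\omega_Q\le C\mathcal Mh(z)\qquad(z\in Q).\tag{3.3}$$

**Lemma 7.** *For $1<\nu<\infty$, every cylinder $Q$, and bounded compactly supported $h$,*
$$\operatorname{osc}_Q\mathcal Th\le C\Big(\int|h|^\nu\,d\omega_Q\Big)^{1/\nu}.$$

*Proof.* By invariance we may take $Q=(-1,0)\times B_1$. By causality we may assume $h=0$ for $s\ge0$. The part of $h$ supported in $Q'=(-2,0)\times B_2$ is handled by the $L_\nu$ bound. So assume also that $h=0$ in $Q'$.

Let $j\ge0$. The integral $\int_Q\Phi_j(t-s,x-y)\,dt\,dx$ is the product of a time factor and a space factor, both bounded. If $s\le-2$, the time factor is at most $C\tau_j^{\beta/2}|s|^{-\sigma}$. If $|y|\ge2$, the space factor is at most $C2^{-j}|y|^{-d-1}$. Therefore
$$\int_Q|\mathcal T_jh|\le C2^{-j\beta/2}\int|h|W.$$

Let $j<0$. For $s<0$ we have $\Phi_j\le(\tau_j2^{-j})^{\beta/4}W\le2^{-3j\beta/4}W$. By (3.2), for $(t,x)\in Q$,
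$$|\mathcal T_jh(t,x)-\mathcal T_jh(0,0)|\le C2^{j\beta/4}\int|h|W.$$
Since $\mathcal Th=\sum_j\mathcal T_jh$ in $L_2$, summation and Hölder's inequality finish the proof. ∎

## 4. Proof of Theorem 1

We use the following known facts.

**(F1)** There is $\nu=\nu(d,p,q,K_0)>1$ such that $\mathcal M$ and $\mathcal M'h:=(\mathcal M|h|^{\nu^2})^{1/\nu^2}$ are bounded on $\mathbb L(\mathbb R)$. This follows from $\mathcal M\le M_tM_x$, Muckenhoupt's theorem, extrapolation [DK18, Theorem 2.5], and the self-improvement of Muckenhoupt classes.

**(F2)** On $\Omega=(-\infty,S')\times\mathbb R^d$ put $g^\#(z)=\sup_{z\in Q\subset\Omega}\operatorname{osc}_Qg$. For $g\in\mathbb L(-\infty,S')$ we have $\|g\|\le C\|g^\#\|$ in that space. This is [DK18, Corollary 2.7] for the metric $|t-s|^{\alpha/2}+|x-y|$.

**(F3)** For bounded $J$, the operator $\partial_t^\alpha-\Delta:\mathbb H(J)\to\mathbb L(J)$ is an isomorphism. Its inverse is bounded in terms of $d,\alpha,p,q,K_0,|J|$ [DL].

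We also use the interpolation inequality $\|Du\|_X\le\varepsilon\|D^2u\|_X+C_\varepsilon\|u\|_X$. Write $\mathcal L=\partial_t^\alpha-a^{ij}D_{ij}$. Decrease $R_0$ so that $R_0\le1$ and $R_0^{2/\alpha}\le\min_i(T_i-T_{i-1})$.

**Step 1: an estimate within one slab.** Let $J=(S,S')\subset(T_{i-1},T_i)$. Extend $a$ from this slab to all times by successive even reflections. A cylinder of radius at most $R_0$ folds, at most two-to-one, into a cylinder of the same radius in the slab. Composing the corresponding $\bar a_Q$ with the folding map preserves $\mathcal P_\kappa$. Hence the approximation property holds for all cylinders of radius at most $R_0$, with $2\gamma$ in place of $\gamma$.

Let $u\in C_c^\infty((S,\infty)\times\mathbb R^d)$, $g=1_\Omega D^2u$ and $F=1_\Omega\mathcal Lu$. Fix $N\ge1$ and put $r_0=R_0/N$. Given $Q=Q_r(z_0)\subset\Omega$ with $r\le r_0$, let $\bar a$ be the approximating coefficient for the larger cylinder $Q_{Nr}(z_0)$. Integrating separately inside and outside that cylinder gives
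$$\int|a-\bar a|\,d\omega_Q\le C\eta,\qquad \eta:=N^{d+2}\gamma+N^{-\beta/4}.$$
By (3.1), $g=\mathcal T\big(F+(a-\bar a)^{ij}g_{ij}\big)$ in $\Omega$. Apply Lemma 7, Hölder's inequality with exponents $\nu$ and $\nu'=\nu/(\nu-1)$, and (3.3). Since $a-\bar a$ is bounded, we obtain
$$\operatorname{osc}_Qg\le C\inf_QH,\qquad H:=\mathcal M'F+\eta^{1/(\nu\nu')}\mathcal M'g+r_0^{-2}\mathcal M(1_\Omega u).\tag{4.1}$$

Now let $Q=I\times B\subset\Omega$ have radius exactly $r_0$. Choose $\chi\in C_c^\infty(B)$ with average $1$ and $|\chi|+r_0^2|D^2\chi|\le C$. Since $(\chi g)_Q=(uD^2\chi)_Q$,
$$(|g|)_Q\le C\operatorname{osc}_Qg+Cr_0^{-2}(|u|)_Q\le C\inf_QH.$$
A cylinder $Q_r(z_0)\subset\Omega$ with $r>r_0$ can be covered, with bounded overlap, by cylinders of radius $r_0$ contained in $Q_{2r}(z_0)$. Hence $(|g|)_{Q_r(z_0)}\le C(H)_{Q_{2r}(z_0)}$. Together with (4.1), this gives $g^\#\le C\mathcal MH$.

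By (F1) and (F2), with norms in $\mathbb L(J)$ and $C$ independent of $N,\gamma,R_0,J$,
$$\|g\|\le C\big(\|F\|+\eta^{1/(\nu\nu')}\|g\|+r_0^{-2}\|u\|\big).$$
Choose $N$ large and then $\gamma$ small, so that the middle term is absorbed. The equation, interpolation and density give, for all $u\in\mathbb H(J)$,
$$\|u\|_{\mathbb H(J)}\le C\|\mathcal Lu\|_{\mathbb L(J)}+CR_0^{-2}\|u\|_{\mathbb L(J)}.$$
By (1.2), there are $h_0>0$ and $C_1$ such that
$$\|u\|_{\mathbb H(J)}\le C_1\|\mathcal Lu\|_{\mathbb L(J)}\qquad\text{if }|J|\le h_0.\tag{4.2}$$

**Step 2: linear solvability.** For $0\le\theta\le1$, the map $\bar a\mapsto\theta\bar a+(1-\theta)\mathrm{Id}$ preserves $\mathcal P_\kappa$. So (4.2) holds uniformly for the coefficients $\theta a+(1-\theta)\mathrm{Id}$. By (F3) and the method of continuity, $\mathcal L:\mathbb H(J)\to\mathbb L(J)$ is an isomorphism for these short intervals.

**Step 3: continuation.** By interpolation, $\mathcal N(u)=b^iD_iu+cu+f(\cdot,\cdot,u)$ satisfies (1.3), with other constants $K_\varepsilon$. Choose $\varepsilon$ small and then $h_1\le h_0$ small. By (1.2), for $|J|\le h_1$ and any $\tilde u\in L_q(J,w_1;X^2)$, the map $v\mapsto\mathcal N(\tilde u+v)$ from $\mathbb H(J)$ to $\mathbb L(J)$ has Lipschitz constant at most $1/(2C_1)$. Refine the partition to have mesh at most $h_1$.

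Suppose existence, uniqueness and the estimate hold on $(0,S)$, with solution $u$. Let $J=(S,S')$ be the next interval. Using (F3), define $\tilde u\in\mathbb H(0,T)$ by
$$(\partial_t^\alpha-\Delta)\tilde u=1_{t<S}(\partial_t^\alpha-\Delta)u,$$
with $\tilde u=0$ if $S=0$. Then $\tilde u=u$ on $(0,S)$ and $\|\tilde u\|_{\mathbb H(0,T)}\le C\|f_0\|_{\mathbb L(0,T)}$.

The elements of $\mathbb H(0,S')$ vanishing on $(0,S)$ are exactly the zero extensions of elements of $\mathbb H(J)$. Thus the solutions on $(0,S')$ are exactly the functions $\tilde u+v$, where $v\in\mathbb H(J)$ satisfies
$$v=\mathcal L^{-1}\big[(\mathcal N(\tilde u+v)-\mathcal L\tilde u)|_J\big].$$
The right side is a contraction with constant $1/2$. Its unique fixed point has norm at most $C\|f_0\|_{\mathbb L(0,T)}$. Finitely many such steps prove the theorem. ∎

## 5. Proof of Theorem 2

By Lemma 5, $\Theta(\kappa)=\infty$. For each $n\ge1$ choose $m_n:(0,L_n)\to[1,\kappa]$ with
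$$\|G_{m_n}\|_{L_\infty(0,L_n)\to L_\infty(0,L_n)}>n.\tag{5.1}$$

We may take $m_n$ to be a step function with values in $\{1,\kappa\}$. Indeed, matching averages on fine partitions gives such step functions $m^{(i)}$ converging weak-$*$ to $m_n$. For bounded $g$, the solutions of $y_i=I_0^\alpha(g-m^{(i)}y_i)$ are uniformly bounded and uniformly Lipschitz on $[0,L_n]$. Every uniform limit point solves the equation with $m_n$. Hence $G_{m^{(i)}}g\to G_{m_n}g$ uniformly, and (5.1) persists for large $i$.

Let $t_n=T(1-2^{1-n})$, $J_n=(t_n,t_{n+1})$ and $\lambda_n=(L_n/|J_n|)^\alpha$. Define
$$a(t)=m_n\big(\lambda_n^{1/\alpha}(t-t_n)\big)\quad(t\in J_n),\qquad \mathcal L=\partial_t^\alpha-a(t)\Delta.$$
On each $(0,T')$ with $T'<T$, this coefficient satisfies $(A_{1,0})$. By Theorem 1, $\mathcal L$ is bijective there. In particular, it is injective on $\mathbb H(0,T)$.

Suppose that, for some $d,p,q$, it maps $\mathbb H(0,T)$ onto $\mathbb L(0,T)$. Its inverse is then bounded. Extending data by zero and using uniqueness on $(0,T')$, we obtain
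$$\|\Delta u\|_{\mathbb L(0,T')}\le A\|\mathcal Lu\|_{\mathbb L(0,T')}\qquad(u\in\mathbb H(0,T')),\tag{5.2}$$
with $A$ independent of $T'$.

Take $T'=t_{n+1}$ and $g\in L_q(J_n)$. Let $y=G_{\lambda_na}\,g$ on $J_n$, and extend $y$ and $g$ by zero to earlier times. Fix $0\ne\chi\in C_c^\infty(\mathbb R^d)$ and put
$$\chi_\varepsilon(x)=\chi(\varepsilon x)\cos(\sqrt{\lambda_n}\,x^1),\qquad u=y\chi_\varepsilon.$$
Then $\mathcal Lu=g\chi_\varepsilon-ay(\Delta+\lambda_n)\chi_\varepsilon$, and $\|(\Delta+\lambda_n)\chi_\varepsilon\|_p=o(\|\chi_\varepsilon\|_p)$ as $\varepsilon\to0$. So (5.2) yields $\lambda_n\|y\|_q\le A\|g\|_q$.

By (2.2), $G_{m_n}$ has norm at most $A$ on $L_q(0,L_n)$. Lemma 4 now bounds its $L_\infty$ norm independently of $n$, contradicting (5.1). ∎

## 6. Proof of Theorem 3

### 6.1. The trigonometric lower bound

Let $1\le m\le\kappa$ and $\lambda=(\kappa+1)/2$. By Plancherel's theorem,
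$$\|G_\lambda\|_{L_2\to L_2}\le\sup_{\omega\in\mathbb R}|(i\omega)^\alpha+\lambda|^{-1}=\frac1{\lambda\cos(\pi\beta/2)}.$$
If $(\kappa-1)/(\kappa+1)<\cos(\pi\beta/2)$, then (2.1) bounds $G_m$ on $L_2(0,L)$ uniformly in $m$ and $L$. Lemma 4 then gives $\Theta(\kappa)<\infty$. The condition is equivalent to $\kappa<\cot^2(\pi\beta/4)$.

### 6.2. The exponential lower bound

Assume $2\kappa+4\le2^{1/\beta}/e$. By scaling, it suffices to bound $G_m$ on $L_\infty(0,L)$ for $2\le m\le2\kappa$. We convert the problem into a first-order equation with memory.

Let $e_s(t)=t^{s-1}e^{-t}/\Gamma(s)$ be the gamma density, whose Laplace transform is $(1+z)^{-s}$. Write
$$(1-x)^\alpha=1-\alpha x+\sum_{n\ge2}d_nx^n.$$
Here $d_n>0$ and $\sum d_n=\beta$, so $P=\beta^{-1}\sum_{n\ge2}d_ne_{n-1}$ is a probability density. Taking $x=(1+z)^{-1}$ shows that its Laplace transform $\tilde P$ satisfies
$$z^\alpha(1+z)^{-\beta}=z-\beta+\beta\tilde P(z).$$

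Let $g$ be real and bounded, let $y=G_mg$, and extend $h=g-my$ by zero outside $(0,L)$. Let $v$ solve
$$v'=\beta(v-P*v)+h,\qquad v=0\ \text{ on }(-\infty,0].$$
Comparing Laplace transforms gives $y=I_0^\alpha h=e_\beta*v$ on $[0,L]$. Thus $|y|\le M:=\max_{[0,L]}|v|$.

We claim that $\|g\|_\infty\ge\eta M$, where $\eta=\min(\beta^2,2-2\beta)$. Suppose not. Then $|v'|\le\Lambda M$ on $(-\infty,L)$, with $\Lambda=2\kappa+2$. After a change of sign, $v(t_0)=M$ for some $t_0\in(0,L]$. So $v(t_0-s)\ge M\max(1-\Lambda s,-1)$ for $s\ge0$, and
$$\frac{y(t_0)}M\ge-1+\int_0^{2/\Lambda}(2-\Lambda s)e_\beta(s)\,ds\ge-1+\frac{2(2/\Lambda)^\beta}{\Gamma(2+\beta)}\,e^{-\beta/\Lambda}.$$
The last step uses the substitution $s=2r/\Lambda$ and Jensen's inequality for the probability density proportional to $(1-r)r^{\beta-1}$ on $(0,1)$. Its mean is $\beta/(\beta+2)\le\beta/2$.

Log-convexity gives $\Gamma(2+\beta)\le2^\beta$. Also $\Lambda e^{1/\Lambda}\le\Lambda+2\le2^{1/\beta}/e$. Hence
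$$y(t_0)\ge(e^\beta-1)M>(\beta+\beta^2/2)M.$$
By continuity of $y$, for almost every $t$ in a left neighbourhood of $t_0$,
$$v'(t)\le2\beta M+\beta^2M-2y(t)<0.$$
This contradicts the maximality of $v(t_0)$. Therefore $\|y\|_\infty\le\eta^{-1}\|g\|_\infty$, and $\kappa_\alpha\ge2^{1/\beta}/(2e)-2$.

### 6.3. Finiteness, and the limit as $\alpha\downarrow1$

We construct a nonzero antiperiodic solution. Put $\theta=\sin(\pi\beta/2)$ and $\varepsilon=\theta L^{-\alpha}$, where $L$ is large. Let
$$E(t)=1-\int_0^tk=E_\alpha(-t^\alpha).$$
We treat two limiting regimes together.

* **(I)** $\alpha$ is fixed and $L\to\infty$. Fix $\tau_0>0$ with $\int_0^{\tau_0}E>0$.
* **(II)** $\alpha\downarrow1$ and $L=B^{1/\beta}$, where $B>2$ is fixed. Fix $\tau_0$ with $B(1-e^{-\tau_0})>2$.

For $|t|\le\tau_0\le L/2$ let
$$R(t)=\sum_{n\ge1}(-1)^{n-1}k_\varepsilon(t+nL).$$
By (2.2) and (2.4), $|k_\varepsilon'(t)|\le3/(\varepsilon\mu^2t^2)$. So, with an absolute constant $C$, in both regimes
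$$\sup_{|t|\le\tau_0}|R(t)-R(0)|\le C\tau_0\,\mu^{-2}\theta^{-1}L^{\alpha-2}\longrightarrow0.\tag{6.1}$$

Next, $k_\varepsilon(nL)=L^\beta k_\theta(n)$. Poisson summation applies to $k_\theta$: it is continuous, and both it and its Fourier transform are $O((1+|\cdot|)^{-\alpha})$. With $x_j=(\pi j)^\alpha$ and $\cos(\pi\alpha/2)=-\theta$, we get
$$\begin{aligned}L^{-\beta}R(0)&=-\sum_{j\in2\mathbb Z+1}\frac1{(i\pi j)^\alpha+\theta}=2\theta\sum_{j=1,3,\dots}\frac{x_j-1}{x_j^2-2\theta^2x_j+\theta^2}\\&\ge2\theta\sum_{j=1,3,\dots}(x_j^{-1}-x_j^{-2})=:\rho_\alpha>0.\end{aligned}\tag{6.2}$$
As $\alpha\downarrow1$, we have $\sum_{j=1,3,\dots}j^{-\alpha}\sim1/(2\beta)$, so $\rho_\alpha\to1/2$.

On $C[0,\tau_0]$, identity (2.1) gives
$$V:=\big(1+(1-\varepsilon)G_\varepsilon\big)^{-1}=1-(1-\varepsilon)G_1.$$
By (2.4), $\|V\|$ stays bounded in both regimes. For $0\le\tau\le\tau_0$ consider
$$y_\tau=V\Big[1+(1-\varepsilon)\int_0^\tau\big(R(\cdot-s)-R(0)\big)y_\tau(s)\,ds\Big].$$
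By (6.1), this equation eventually has a unique solution, depending continuously on $\tau$. Since $V1=E+\varepsilon(1-E)$, we have $y_\tau=E+o(1)$ uniformly.

The function
$$F(\tau)=(1-\varepsilon)R(0)\int_0^\tau y_\tau$$
is continuous and vanishes at $0$. By (6.2), $F(\tau_0)\to\infty$ in regime (I). In regime (II), $E(t)\to e^{-t}$ locally uniformly, so $\liminf F(\tau_0)\ge\frac B2(1-e^{-\tau_0})>1$. In either regime we therefore eventually find $\tau$ with $F(\tau)=1$. For this $\tau$, the function $y=y_\tau$ is not identically zero on $[0,\tau]$, and
$$y(t)=-(1-\varepsilon)\int_0^\tau\big(k_\varepsilon(t-s)-R(t-s)\big)y(s)\,ds\qquad(0\le t\le\tau).\tag{6.3}$$

Define $h=-(1-\varepsilon)y1_{[0,\tau]}$ on $[0,L)$, and extend it by $h(t+L)=-h(t)$. Let $Y=k_\varepsilon*h$ on $\mathbb R$. Then $Y(t+L)=-Y(t)$, and $Y=y$ on $[0,\tau]$ by (6.3). Hence $h=-(m-\varepsilon)Y$, where $m=1$ on $[0,\tau]+L\mathbb Z$ and $m=\varepsilon$ elsewhere.

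The function $Y_0=k_\varepsilon*(h1_{t<0})$ is bounded and tends to $0$ as $t\to\infty$. On $(0,\infty)$ we have $Y-Y_0=G_\varepsilon h$, and therefore
$$Y=Y_0-G_m\big((m-\varepsilon)Y_0\big).$$
If $1/\varepsilon<\kappa_\alpha$, then (2.6) forces $Y(t)\to0$ as $t\to\infty$, which is impossible. Thus
$$\kappa_\alpha\le L^\alpha/\theta.$$
Regime (I) proves $\kappa_\alpha<\infty$. Regime (II) gives $\limsup_{\alpha\downarrow1}\kappa_\alpha^\beta\le B$ for every $B>2$. Together with §6.2, this proves $\kappa_\alpha^\beta\to2$.

### 6.4. The limit as $\alpha\uparrow2$

Now $\mu\sim\pi(2-\alpha)/4$, $\zeta=i-\mu+O(\mu^2)$, and $\|\psi\|_1=O(\mu)$. Fix $\lambda>0$ with $\lambda\ne1$. Constants below depend only on $\lambda$. Consider $m=1+b(t)$ with $|b|\le\lambda\pi\mu$. The corresponding ratio is
$$\kappa=\frac{1+\lambda\pi\mu}{1-\lambda\pi\mu}=1+(\lambda+o(1))\frac{\pi^2}2(2-\alpha).$$
It suffices to prove, for $\alpha$ near $2$, that $\Theta(\kappa)$ is finite if $\lambda<1$ and infinite if $\lambda>1$.

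For real bounded $g$, let $y=G_mg$ and $h=g-by$, so that $y=k*h$. Put
$$Z(t)=-\frac{2\zeta}\alpha\int_0^te^{\zeta(t-s)}h(s)\,ds,$$
and write $v^*(t)=\|v\|_{L_\infty(0,t)}$. By (2.3), $y=\operatorname{Re}Z-\psi*h$. Hence $y^*+h^*\le C(Z^*+g^*)$ for small $\mu$. Differentiating $Z$ gives
$$Z'=(i-\mu)Z+ib\operatorname{Re}Z+\mathcal E,\qquad |\mathcal E|\le2|g|+C\mu^2(Z^*+g^*).\tag{6.4}$$

Let $U(t,s)$ be the real-linear propagator of (6.4) with $\mathcal E=0$. In polar coordinates $\rho e^{i\vartheta}$, that system reads
$$(\log\rho)'=-\mu+\tfrac12b\sin2\vartheta,\qquad \vartheta'=1+b\cos^2\vartheta=1+O(\mu).$$
The mean of $\frac12|\sin2\vartheta|$ over a period is $1/\pi$. Therefore, for $z\neq0$ and $t\ge s$,
$$\log\frac{|U(t,s)z|}{|z|}\le(\lambda-1)\mu(t-s)+O\big(\mu+\mu^2(t-s)\big).\tag{6.5}$$
For prescribed $s$ and $z$, equality up to the error term is attained by $b=\lambda\pi\mu\operatorname{sgn}\sin2\vartheta$. The angular equation for this choice has a positive right side and is solved by separation of variables. Call this choice *extremal for $(s,z)$*.

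**The case $\lambda<1$.** For small $\mu$, (6.5) gives $\|U(t,s)\|\le2e^{-(1-\lambda)\mu(t-s)/2}$. Duhamel's formula and (6.4) give $Z^*\le C\mu^{-1}g^*+C\mu Z^*$. Absorbing the last term shows that $\Theta(\kappa)<\infty$.

**The case $\lambda>1$.** Take $g=1_{(0,1)}$, and $b=0$ on $(0,1)$. Put
$$s_j=1+\frac{j\log4}{(\lambda-1)\mu}.$$
We construct $b$ inductively so that
$$\max\{Z^*(s_j),1\}\le2|Z(s_j)|.\tag{6.6}$$
This holds for $j=0$ and small $\mu$, because $Z(t)\to1-e^{it}$ uniformly on $[0,1]$.

Given (6.6), choose $b$ on $(s_j,s_{j+1})$ to be extremal for $(s_j,Z(s_j))$. On this interval $\|U\|\le4+o(1)$, and $|U(s_{j+1},s_j)Z(s_j)|=(4+o(1))|Z(s_j)|$, uniformly in $j$. By (6.4),
$$|Z(t)-U(t,s_j)Z(s_j)|\le C\mu\big(Z^*(s_{j+1})+1\big)\qquad(s_j\le t\le s_{j+1}).$$
For small $\mu$, independently of $j$, it follows that
$$Z^*(s_{j+1})\le5|Z(s_j)|,\qquad |Z(s_{j+1})|\ge3|Z(s_j)|.$$
This proves (6.6) for $j+1$ and shows that $Z$ is unbounded. If $y$ were bounded, then $h$, and hence $Z$, would be bounded. So $y$ is unbounded and $\Theta(\kappa)=\infty$. This completes the proof of Theorem 3. ∎
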